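\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\usepackage{enumerate}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Gnp}{G_{n,p}}
\newcommand{\calH}{\mathcal H}
\newcommand{\calN}{\mathcal N}
\newcommand{\calU}{\mathcal U}

\title{A short proof of spanning universality in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ferber and Nenadov proved that if $\Delta\ge 3$ is fixed and $p\ge (n^{-1}\log^3 n)^{1/(\Delta-1/2)}$, then with high probability $\Gnp$ contains all $n$-vertex graphs of maximum degree at most $\Delta$ simultaneously. We give a short proof of their theorem, with the same bound on $p$, which quotes nothing but Janson's inequality. The graph to be embedded is cut into cells of bounded size, and an explicit routing network drawn on the centres of these cells serves as an absorber. One greedy lemma then embeds everything, the absorber included.
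\end{abstract}

\section{Introduction}

The binomial random graph $\Gnp$ is obtained from the complete graph on $[n]$ by keeping each edge independently with probability $p$. Much of its theory has grown out of the question of how large $p$ has to be for a given graph $H$ to appear w.h.p.\footnote{With high probability: with probability $1-o(1)$ as $n\to\infty$.} For a spanning graph $H$ of maximum degree $\Delta$, Alon and F\"uredi \cite{AF} showed that $p=n^{-1/\Delta+o(1)}$ is enough. Johansson, Kahn and Vu \cite{JKV} located the threshold for a $K_{\Delta+1}$-factor at $n^{-2/(\Delta+1)+o(1)}$, and by the work of Frankston, Kahn, Narayanan and Park \cite{FKNP} a density of this form suffices for any single such $H$.

It is harder to find all of these graphs at once. Let $\calH(n,\Delta)$ be the family of graphs with at most $n$ vertices and maximum degree at most $\Delta$, and call a graph \emph{$\calH(n,\Delta)$-universal} if it contains a copy of each of them. Following an almost-spanning result of Alon et al.\ \cite{ACKRRS}, Dellamonica, Kohayakawa, R\"odl and Ruci\'nski \cite{DKRR} proved that $\Gnp$ is w.h.p.\ universal at $p=n^{-1/\Delta+o(1)}$. Below this density most sets of $\Delta$ vertices have no common neighbour, so one can no longer embed a vertex at a time. Conlon, Ferber, Nenadov and \v Skori\'c \cite{CFNS} passed this point for almost-spanning graphs, and Ferber, Kronenberg and Luh \cite{FKL} found the threshold for $\Delta=2$. For spanning graphs and $\Delta\ge3$ the first to pass it were Ferber and Nenadov \cite{FN}.

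\begin{theorem}[Ferber and Nenadov] \label{thm:main}
For every fixed integer $\Delta\ge3$ and every
$$
 p\ge\left(n^{-1}\log^3 n\right)^{\frac1{\Delta-1/2}},
$$
the random graph $\Gnp$ is w.h.p.\ $\calH(n,\Delta)$-universal.
\end{theorem}

Very recently Campos, Morris, Morris and Riordan \cite{CMMR} established universality for $p\ge n^{-2/(\Delta+2)+\eps}$. This is stronger than Theorem \ref{thm:main} for $\Delta\ge4$, and weaker by the factor $n^{\eps}$, up to logarithms, for $\Delta=3$. Their proof combines a new container theorem of Campos and Cheng \cite{CC} with the Lu--Sz\'ekely local lemma and a substantial pre-embedding argument based on Janson's inequality.

Our aim is a short and elementary proof of Theorem \ref{thm:main}. We keep the outline of \cite{FN}. In particular, we take from there the ideas of absorbing \cite{RRS} by means of duplicated vertices, of subdividing the template of the absorber to make it sparse, and of covering stray vertices of the host graph by vertices of $H$ with no embedded neighbour. Our greedy procedure is the first-fit scheme of Conlon and Nenadov (see \cite[Section 3]{FN}), run on small sets rather than on single vertices.

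Two changes account for the brevity. First, we partition $H$ once and for all into Voronoi cells of bounded size. In a connected cell each vertex shares an edge with another vertex of the cell, and so is responsible for at most $\Delta-1/2$ edges. Thus cells can be embedded in any order. Second, we do not look for an absorber in $\Gnp$ beforehand. We add its edges to $H$ and embed them together with $H$, by the same lemma. As a result there is no need to classify graphs by their local structure, to expose $\Gnp$ in rounds, or to have separate embedding lemmas for vertices, edges, factors and connecting paths.

In place of Montgomery's robust bipartite template \cite{Mon}, which \cite{FN} relies on, we use a well-known network for compacting an array (see Goodrich \cite{Goo}), whose routing is given by a formula. Related networks have appeared in spanning embedding problems before: concentrators in \cite{HKMP} and sorting networks in \cite{HMMP}.

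Section \ref{sec:prelim} describes the cells and the network and contains our one use of Janson's inequality. The greedy lemma is proved in Section \ref{sec:embedding} and Theorem \ref{thm:main} in Section \ref{sec:main}. A few remarks close the paper.

\section{Notation and preliminaries} \label{sec:prelim}

Throughout, $\Delta\ge3$ is fixed, $n$ is sufficiently large, and
$$
 d:=\Delta-1/2,\qquad K:=3\Delta^5,\qquad p:=\left(n^{-1}\log^3 n\right)^{1/d}.
$$
Universality is an increasing property, so this value of $p$ is the only one we need to treat.

For disjoint sets $S,R$ of vertices of a graph $F$, we write $e(S)$ for the number of edges inside $S$ and $e(S,R)$ for the number of edges between $S$ and $R$. An \emph{embedding} of $F$ into $G$ is an injection $V(F)\to V(G)$ that sends edges to edges. As in \cite{FN}, an \emph{$R$-embedding} is defined in the same way except that nothing is required of the edges inside $R$.

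\subsection{Cells and routing}

We need two deterministic facts, both standard. The first cuts $H$ into cells.

\begin{lemma} \label{lemma:cells}
Every graph $H$ of maximum degree at most $\Delta$ has a set $Z\subseteq V(H)$ of \emph{centres} and a partition of $V(H)$ into \emph{cells} $\{C_z\}_{z\in Z}$ such that each $C_z$ is connected, has at most $\Delta^5$ vertices, and contains all vertices within distance $2$ of $z$.
\end{lemma}
\begin{proof}
Let $Z$ be a maximal set of vertices at pairwise distance at least $5$, and start with $C_z=\{z\}$. Go through the other vertices in order of their distance from $Z$, putting each into the cell of a neighbour that is closer to $Z$. The cells are connected, and a vertex at distance $j$ from $Z$ is within distance $j$ of its centre. Maximality gives $j\le4$, so $|C_z|\le1+\Delta+\dots+\Delta^4\le\Delta^5$. If a vertex is within distance $2$ of $z\in Z$, then its centre is within distance $4$ of $z$ and hence equals $z$.
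\end{proof}

For $m\ge2$ and $\ell=\lceil\log_2m\rceil$, let $\calN_m$ be the digraph on $\mathbb Z_m\times\{0,\dots,\ell\}$ with arcs
$$
 (i,j)\to(i,j+1)\quad\text{and}\quad(i,j)\to(i-2^j,j+1)\qquad(i\in\mathbb Z_m,\ 0\le j<\ell).
$$
We call $\mathbb Z_m\times\{j\}$ the $j$-th \emph{layer}, and the nodes of layer $0$ the \emph{inputs}. Every other node has exactly two in-neighbours.

\begin{lemma} \label{lemma:routing}
Any $r$ inputs of $\calN_m$ can be joined to the nodes $(0,\ell),\dots,(r-1,\ell)$ by $r$ vertex-disjoint directed paths.
\end{lemma}
\begin{proof}
Let the inputs be $(a_h,0)$, where $0\le a_0<\dots<a_{r-1}<m$. In layer $j$, let the $h$-th path have first coordinate
$$
 h+2^j\left\lfloor (a_h-h)/2^j\right\rfloor .
$$
This equals $a_h$ for $j=0$ and $h$ for $j=\ell$, and it drops by $0$ or $2^j$ from layer $j$ to layer $j+1$. It lies in $\{0,\dots,m-1\}$, and it is strictly increasing in $h$ because $a_h-h$ is non-decreasing. So the paths are disjoint.
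\end{proof}

\subsection{Extension properties of random graphs}

The following form of Janson's inequality is obtained by combining Theorems 8.1.1 and 8.1.2 of \cite{AS}.

\begin{theorem}[Janson's inequality] \label{thm:janson}
Let $\{E_\alpha\}$ be a finite family of non-empty, not necessarily distinct, sets of edges of $K_n$. Put $\mu=\sum_\alpha p^{|E_\alpha|}$ and $\delta=\sum p^{|E_\alpha\cup E_\beta|}$, where the second sum is over all ordered pairs $(\alpha,\beta)$ with $E_\alpha\cap E_\beta\ne\emptyset$, including those with $\alpha=\beta$. Then $\Gnp$ contains no $E_\alpha$ with probability at most $\exp(-\mu^2/(2\delta))$.
\end{theorem}

We apply it to small sets which satisfy the usual density conditions.

\begin{definition}[Light set]
Let $P$ and $R$ be disjoint sets of vertices of a graph. Then $P$ is \emph{light over $R$} if $1\le|P|\le K$ and every non-empty $S\subseteq P$ satisfies
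\begin{enumerate}[(L1)]
 \item $e(S)\le d(|S|-1)$, and
 \item $e(S)+e(S,R)\le d|S|$.
\end{enumerate}
\end{definition}

A \emph{pattern} is a graph $Q$ with a partition $V(Q)=P\cup T$ in which $P$ is light over $T$ and $|T|\le K^2$. Up to isomorphism, the number of patterns is a constant $M$. An \emph{anchor} for $Q$ is an injection $T\to[n]$. It \emph{extends into} a set $U\subseteq[n]$ if it extends to a $T$-embedding of $Q$ into $\Gnp$ that maps $P$ into $U$.

\begin{lemma} \label{lemma:extension}
Let $c>0$ be a constant and let $f_1,\dots,f_q$ be anchors for a pattern $Q$, with pairwise disjoint images. Let $U\subseteq[n]$ avoid these images and have size at least $\max\{q,cn/\log^2n\}$. Then the probability that no $f_i$ extends into $U$ is at most $\exp(-\Omega(q\log^2n))$.
\end{lemma}
\begin{proof}
Let $e=e(P)+e(P,T)$. We may assume $e>0$. Choose disjoint sets $U_x\subseteq U$, for $x\in P$, of size $u=\lfloor|U|/|P|\rfloor$. Then $q=O(u)$ and $up^d=\Omega(\log n)$. Consequently
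\begin{equation} \label{eq:log2}
 u^ap^b=\Omega(\log^2n)\qquad\text{for all integers $a\ge1$ and $b\le da$}.
\end{equation}
For $a\ge2$ this follows from $u^ap^b\ge(up^d)^a$. For $a=1$ we have $b\le d-1/2$, so $up^b\ge up^d/\sqrt p$.

For $i\in[q]$ and $\psi\in\prod_{x\in P}U_x$, let $E_{i,\psi}$ consist of the $e$ edges needed for $f_i\cup\psi$ to be a $T$-embedding. Thus $\mu=qu^{|P|}p^e$. If $\psi$ and $\psi'$ agree exactly on $S\subseteq P$, then $E_{i,\psi}$ and $E_{i',\psi'}$ have $e(S)+e(S,T)$ common edges when $i=i'$, and $e(S)$ common edges otherwise. There are at most $u^{2|P|-|S|}$ such pairs $(\psi,\psi')$, so
$$
 \frac{\delta}{\mu^2}\le\frac1q\sum_{|S|\ge1}\frac1{u^{|S|}p^{e(S)+e(S,T)}}+\frac1u\sum_{|S|\ge2}\frac1{u^{|S|-1}p^{e(S)}}.
$$
By \eqref{eq:log2}, with (L2) for the first sum and (L1) for the second, both sums are $O(1/\log^2n)$. Hence $\mu^2/\delta=\Omega(q\log^2n)$, and Theorem \ref{thm:janson} applies.
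\end{proof}

\section{Almost-spanning rooted embeddings} \label{sec:embedding}

We now show that any graph which can be built up from light sets embeds greedily, wherever its roots are placed.

\begin{definition}[Light pair]
Let $F$ be a graph of maximum degree at most $K$ and let $R\subseteq V(F)$. The pair $(F,R)$ is \emph{light} if $V(F)\setminus R$ can be partitioned into \emph{pieces} $P_1,P_2,\dots$ so that each $P_i$ is light over $R_i:=R\cup P_1\cup\dots\cup P_{i-1}$.
\end{definition}

A light pair stays light when vertices outside $R$ are deleted.

\begin{lemma} \label{lemma:embedding}
Let $\eps>0$ be a constant and $s=\lfloor\eps n/\log n\rfloor$. For any given $U\subseteq[n]$, the graph $G=\Gnp$ w.h.p.\ satisfies the following. Whenever $(F,R)$ is a light pair with $|V(F)\setminus R|\le|U|-s$, every injection $\phi\colon R\to[n]\setminus U$ extends to an $R$-embedding of $F$ into $G$ that maps $V(F)\setminus R$ into $U$.
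\end{lemma}

In the proof almost all pieces go into one large part of $U$. Those which do not fit there are passed down a sequence of small reservoirs, and the bound on their number halves at each step.

\begin{proof}
We may assume $|U|\ge s$. Let $k=\lceil\log_2n\rceil$ and $w=\lfloor s/(k+1)\rfloor=\Theta(n/\log^2n)$, and fix a partition $U=W_0\cup\dots\cup W_k$ with $|W_1|=\dots=|W_k|=w$. For $0\le j\le k$ put
$$
 b_j=w/2^j\qquad\text{and}\qquad q_j=\lceil b_j/L\rceil,\qquad\text{where }L=2KM(K^3+1).
$$
Let $\calU_0$ be the family of $w$-element subsets of $W_0$. For $j\ge1$, let $\calU_j$ be the family of subsets of $W_j$ that omit at most $b_j$ vertices of $W_j$. Members of $\calU_j$ have size at least $w/2\ge q_j$, and $|\calU_j|\le(n+1)^{b_j}=n^{O(q_j)}$. We claim that w.h.p.\ $G$ has the following property.
\begin{enumerate}
 \item[(P)] For every $j$, every $U'\in\calU_j$ and every $q_j$ anchors for a common pattern whose images are disjoint from each other and from $U'$, one of the anchors extends into $U'$.
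\end{enumerate}
Indeed, for each $j$ there are $n^{O(q_j)}$ choices, and by Lemma \ref{lemma:extension} each fails with probability at most $\exp(-\Omega(q_j\log^2n))$. As $q_j\ge1$, the union bound is $o(1)$.

Suppose that (P) holds, and let $F$, $R$ and $\phi$ be given. Take the pieces in order. Try to extend $\phi$ to $P_i$ using the free vertices of $W_0$, failing that those of $W_1$, and so on, and stop the whole process if $W_k$ fails too. Each attempt asks whether the anchor $\phi|_{T_i}$ for the pattern $F[P_i\cup T_i]$ extends into the free part of $W_j$, where $T_i$ is the set of neighbours of $P_i$ in $R_i$. Let $t_j$ be the number of pieces that were tried in $W_j$ without success. We prove by induction on $j$ that
\begin{equation} \label{eq:halving}
 t_j<b_j/(2K).
\end{equation}
For $j=k$ this gives $t_k=0$, so all pieces get embedded.

When the process ends, the free part of $W_j$ contains some $U'\in\calU_j$. For $j=0$ this is because $|W_0|\ge|U|-s+w\ge|V(F)\setminus R|+w$. For $j\ge1$, every piece placed in $W_j$ has failed in $W_{j-1}$, so by induction at most $Kt_{j-1}<b_j$ vertices of $W_j$ are occupied.

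Now assume that \eqref{eq:halving} is false. A set $T_i$ has at most $K^2$ vertices and each vertex lies in at most $K$ such sets, so $T_i$ meets at most $K^3$ of the others. Among the pieces that failed in $W_j$ we can therefore choose at least $t_j/(M(K^3+1))\ge b_j/L$, and hence $q_j$, with isomorphic patterns and pairwise disjoint sets $T_i$. Their anchors use only occupied vertices and so avoid $U'$. By (P), one of these anchors extends into $U'$. But $U'$ was free when that piece was tried in $W_j$, a contradiction.
\end{proof}

\section{Universality for bounded-degree graphs} \label{sec:main}

We reserve a small set $Y$ of vertices of the random graph and embed $H$ in three phases.
\begin{enumerate}
 \item We draw a subdivision of $\calN_m$ with $Y$ as its inputs and centres of $H$ as its other nodes. For each arc $u\to v$ we add edges that will allow $v$ to move to the position of $u$. We embed the resulting graph, leaving out a few cells and some nodes of the last layer.
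 \item The centres of the omitted cells fill all gaps outside $Y$, and the rest of these cells goes into $Y$.
 \item The remaining gaps are now inputs of the network. We route them to the omitted nodes and shift each centre on these routes by one step.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\eps=\Delta^{-19}$, $s=\lfloor\eps n/\log n\rfloor$, $m=\Delta^5s$ and $\ell=\lceil\log_2m\rceil$. Fix a set $Y\subseteq[n]$ of size $m$. W.h.p.\ $G=\Gnp$ satisfies the conclusion of Lemma \ref{lemma:embedding} both for $U=[n]\setminus Y$ and for $U=Y$. The rest of the argument is deterministic. Let $H\in\calH(n,\Delta)$. We may assume that $H$ has exactly $n$ vertices and that $V(H)$ is disjoint from $[n]$.

\medskip\noindent
\textbf{Prepare $H$.} Partition $H$ into cells by Lemma \ref{lemma:cells}. There are at least $n/\Delta^5$ cells and each sends edges to at most $\Delta^6$ others, so we can greedily select $n/\Delta^{12}$ or more cells with no edges between any two of them. As $s+3m\ell\le7\Delta^5\eps n\le n/\Delta^{12}$, there are disjoint sets $I$ and $D$ of centres of selected cells with $|I|=s$ and $|D|=3m\ell$. Put
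$$
 B=\bigcup_{z\in I}\left(C_z\setminus\{z\}\right)\qquad\text{and}\qquad r=m-|B|,
$$
and note that $|B|\le(\Delta^5-1)s=m-s$.

Let $\calN$ be obtained from $\calN_m$ by subdividing every arc once. It has $m$ inputs, which we identify with the vertices of $Y$, and $3m\ell$ other nodes, which we identify with the vertices of $D$. Let $D_0\subseteq D$ consist of the nodes $(0,\ell),\dots,(r-1,\ell)$. Define a graph $H^+$ on $V(H)\cup Y$ by adding to $H$, for every arc $u\to v$ of $\calN$, all edges between $u$ and $N_H(v)$. Finally, let $R=V(H)\setminus(D_0\cup B)$.

\begin{claim} \label{claim:light}
The pairs $(H^+,Y)$ and $(H-D_0,R)$ are light.
\end{claim}

The claim is verified in Section \ref{sec:light}. Granting it, we embed $H$.

\medskip\noindent
\textbf{Phase 1.} Let $F=H^+-(D_0\cup I\cup B)$. The pair $(F,Y)$ is light, and
$$
 |V(F)\setminus Y|=n-r-s-|B|=(n-m)-s.
$$
By Lemma \ref{lemma:embedding} with $U=[n]\setminus Y$, the identity map on $Y$ extends to a $Y$-embedding $\phi_1$ of $F$ into $G$. It leaves exactly $s$ vertices outside $Y$ free. If $u\to v$ is an arc of $\calN$, then $u\notin D_0$ and $N_H(v)\subseteq C_v\setminus\{v\}$, so $u$ and $N_H(v)$ lie in $F$. Hence
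\begin{equation} \label{eq:arc}
 \phi_1(N_H(v))\subseteq N_G(\phi_1(u))\qquad\text{for every arc $u\to v$ of $\calN$}.
\end{equation}

\medskip\noindent
\textbf{Phase 2.} Restrict $\phi_1$ to $V(F)\setminus Y=R\setminus I$, and map $I$ bijectively onto the $s$ free vertices outside $Y$. All neighbours of $I$ are in $B$, so this is an embedding of $H[R]$, and its image is $[n]\setminus Y$. Since $|B|\le|Y|-s$, Lemma \ref{lemma:embedding} with $U=Y$ extends it to an embedding $\phi_2$ of $H-D_0$. The vertices of $G$ not used by $\phi_2$ form a set $Y'\subseteq Y$ of size $m-|B|=r$.

\medskip\noindent
\textbf{Phase 3.} By Lemma \ref{lemma:routing}, there are $r$ vertex-disjoint directed paths in $\calN$ from $Y'$ to $D_0$. For each arc $u\to v$ on these paths set $\phi(v)=\phi_1(u)$, and let $\phi$ agree with $\phi_2$ on all other vertices of $H$. On a path $y\to v_1\to\dots\to v_h$, the vertices $v_1,\dots,v_h$ thus take the positions $y,\phi_2(v_1),\dots,\phi_2(v_{h-1})$. So $\phi$ is a bijection from $V(H)$ to $[n]$.

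No neighbour in $H$ of a vertex $v$ on these paths is a centre, so $\phi$ agrees with $\phi_1$ on $N_H(v)$. By \eqref{eq:arc}, the edges of $H$ at $v$ are mapped to edges of $G$. Every other edge of $H$ has the same image as under $\phi_2$. Hence $\phi$ is an embedding of $H$ into $G$.
\end{proof}

\subsection{Proof of Claim \ref{claim:light}} \label{sec:light}

For each non-input node $v$ of $\calN_m$, let $u\to x\to v$ and $u'\to x'\to v$ be the two subdivided arcs entering $v$, and put $P_v=C_v\cup C_x\cup C_{x'}$. The pieces of $(H^+,Y)$ are the sets $P_v$, taken layer by layer, followed by the remaining cells in any order. The pieces of $(H-D_0,R)$ are the non-empty sets $C_z\setminus\{z\}$ with $z\in I$, in any order. All pieces have size at most $K$, and $H^+$ has maximum degree at most $3\Delta\le K$.

Only the pieces $P_v$ meet edges of $H^+$ that are not in $H$. Since no two selected cells are adjacent, the edges inside $P_v$ are those of $H$ within its three cells and those from $\{x,x'\}$ to $N_H(v)$. For the same reason, the only edges from $P_v$ to $Y$ or to earlier pieces join $N_H(x)$ to $u$ and $N_H(x')$ to $u'$ (see Figure \ref{fig:piece}).

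\begin{figure}[h!]
\centering
\begin{tikzpicture}[pt/.style={circle,fill,inner sep=1.6pt}, nb/.style={draw,rounded corners}]
 \node[pt,label=below:{$u$}] (u) at (-5.4,0) {};
 \node[nb] (A) at (-3.6,0) {$N_H(x)$};
 \node[pt,label=below:{$x$}] (x) at (-1.8,0) {};
 \node[nb] (C) at (0,0) {$N_H(v)$};
 \node[pt,label=right:{$v$}] (v) at (0,1.2) {};
 \node[pt,label=below:{$x'$}] (y) at (1.8,0) {};
 \node[nb] (B) at (3.6,0) {$N_H(x')$};
 \node[pt,label=below:{$u'$}] (w) at (5.4,0) {};
 \draw[thick] (A)--(x);
 \draw[thick] (C)--(v);
 \draw[thick] (y)--(B);
 \draw[thick,dashed] (u)--(A);
 \draw[thick,dashed] (x)--(C);
 \draw[thick,dashed] (C)--(y);
 \draw[thick,dashed] (B)--(w);
\end{tikzpicture}
\caption{Part of $P_v$, with its earlier neighbours $u$ and $u'$. Each line is a complete join. Solid lines belong to $H$, and dashed ones are added in $H^+$.}
\label{fig:piece}
\end{figure}

\medskip\noindent
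\textbf{Condition (L1).} If $|S|\le2\Delta-1=2d$, then $e(S)\le\binom{|S|}{2}\le d(|S|-1)$. If $|S|\ge2\Delta$, then it is enough to have $e(S)\le\Delta(|S|+2)/2$, because
$$
 d(|S|-1)-\frac{\Delta(|S|+2)}2=\frac{(\Delta-1)|S|}2-2\Delta+\frac12>\Delta(\Delta-3)\ge0.
$$
The bound $e(S)\le\Delta(|S|+2)/2$ holds in $H$. It also holds in $H^+[C_v\cup\{x,x'\}]$, which is $H[C_v]$ together with two vertices of degree at most $\Delta$. Finally, if two graphs satisfy (L1) for all non-empty $S$, then so does the graph obtained by gluing them at one vertex. This covers $H^+[P_v]$, which is obtained from $H^+[C_v\cup\{x,x'\}]$ by gluing on $H[C_x]$ at $x$ and $H[C_{x'}]$ at $x'$.

\medskip\noindent
\textbf{Condition (L2).} Given a piece $P_i$, charge each edge between $P_i$ and $R_i$ to its end in $P_i$, and divide each edge inside $P_i$ between its two ends, equally unless we say otherwise. The total charge of a set $S\subseteq P_i$ is at least $e(S)+e(S,R_i)$, so it suffices to show that no vertex is charged more than $d$.

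Let the piece be $C_z$ or $C_z\setminus\{z\}$. A vertex with a neighbour in the piece is charged at most $\Delta-1/2$. Consider a vertex with no such neighbour. As $C_z$ is connected, it is $z$ or a neighbour of $z$, so all of its neighbours lie in $C_z$. It therefore has degree at most $1$ and is charged at most $1$.

Now let the piece be $P_v$. For each $a\in N_H(v)$, charge to $a$ the fractions $\frac23$, $\frac23$ and $\frac16$ of the edges $ax$, $ax'$ and $av$, respectively. Then
\begin{itemize}
 \item each $a\in N_H(v)$ is charged at most $\frac{\Delta-1}2+\frac23+\frac23+\frac16=\frac\Delta2+1$;
 \item $v$ is charged at most $\frac{5\Delta}6$, and each of $x$ and $x'$ at most $\frac\Delta2+\frac\Delta3=\frac{5\Delta}6$;
 \item any other vertex has at most one earlier neighbour, and is charged at most $\frac\Delta2+1$.
\end{itemize}
For $\Delta\ge3$, both $\frac\Delta2+1$ and $\frac{5\Delta}6$ are at most $\Delta-\frac12$. This proves the claim. \qed

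\section{Concluding remarks}

The proof has a little room in the logarithmic factor. Suppose that $\log^3n$ is replaced by $\log^\beta n$ in the definition of $p$, for a constant $\beta>5/2$. Then \eqref{eq:log2} holds with $\log^{2\beta-4}n$ on the right, and Lemma \ref{lemma:extension} gives the bound $\exp(-\Omega(q\log^{2\beta-4}n))$. This still beats the $n^{O(q)}$ choices in the proof of Lemma \ref{lemma:embedding}, so Theorem \ref{thm:main} holds for such $p$ as well.

There is no room in the power of $n$ when $\Delta=3$. If $H$ is a $K_4$-factor, then each $P_v$ has $12$ vertices and is charged for $30$ edges, so (L2) holds with equality. It would be interesting to know whether an equally elementary argument can reach the bound of \cite{CMMR} for larger $\Delta$, or the conjectured threshold $n^{-2/(\Delta+1)+o(1)}$ (see \cite{FKL}).

\end{document}
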